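\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\theoremstyle{remark}
\newtheorem*{note}{Note}

\DeclareMathOperator\poi{Poiss}
\DeclareMathOperator\tv{TV}

\title{A short proof of Poisson approximation for wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a subgroup of $S_k$, and let $\Gamma^n\rtimes S_n$ act on $n$ blocks of size $k$. Diaconis and Tung showed that the first $b$ cycle counts of a random element lie within $2b/n$, in total variation, of a compound Poisson vector. We derive their theorem from one recursion and one summation by parts. The same steps give the bound $2^r/r!$ with $r=\lfloor n/b\rfloor$, for every $k$ and $\Gamma$.
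\end{abstract}

\section{Introduction}\label{sec1}

The short cycles of a random permutation have been studied since Montmort counted fixed points in 1708. Let $a_i(\sigma)$ be the number of $i$-cycles of $\sigma$. For $\sigma$ uniform in $S_n$, these counts tend to independent Poisson variables with means $1/i$; see Goncharov \cite{gonch} and Shepp and Lloyd \cite{shepp}. Ford \cite{ford} surveys the later developments.

Diaconis and Tung \cite{dt} found the corresponding law for permutations that respect a system of blocks. Fix a subgroup $\Gamma\subseteq S_k$ and split $kn$ points into $n$ blocks of size $k$. An element of
\[
G_n=\Gamma^n\rtimes S_n
\]
rearranges each block by an element of $\Gamma$ and moves the blocks by an element of $S_n$. Their main theorem describes the cycle counts in three forms: an exact compound Poisson law when $n$ is geometric, a limit as $n\to\infty$, and an error bound of $2b/n$ for the first $b$ counts \cite[Theorems 5, 6 and 7]{dt}. This paper gives a short proof of all three, with a smaller error. Two cases show what is obtained. In both, $r=\lfloor n/b\rfloor$.

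\begin{exam}[$S_3^n\rtimes S_n$]
Take independent $W_l\sim\poi(1/(6l))$, $X_l\sim\poi(1/(2l))$ and $Y_l\sim\poi(1/(3l))$, and put
\[
A_i=3W_i+X_i+X_{i/2}+Y_{i/3},
\]
omitting terms whose index is not an integer. The total variation distance between $\{a_i(\sigma)\}_{i=1}^b$ and $\{A_i\}_{i=1}^b$ is at most $2^r/r!$. For $n=100$ and $b=5$ this is below $5\cdot10^{-13}$, while $2b/n=1/10$.
\end{exam}

\begin{exam}[$S_n$]
For $k=1$ the limit consists of independent $\poi(1/i)$ variables. The bound $2^r/r!$ then recovers the superexponential decay proved by Arratia and Tavar\'e \cite{at}. For fixed points alone, the argument gives the classical bound $2^n/(n+1)!$, whose history is told in \cite{dm}.
\end{exam}

The proof has two steps. Following the first block until it returns gives a recursion for the law of the cycle counts. Summing this recursion by parts shows that the laws with index at least $n$ form a set of diameter $D_n$ satisfying
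\[
D_n\le\frac{2b}{n+1}\,D_{n-b}.
\]
Used once, this gives the rate in \cite{dt}. Used $r$ times, it gives $2^r/r!$. No coupling, cycle index theorem or Tauberian theorem is needed, and no Poisson approximation for $S_n$ is assumed.

Section~\ref{sec2} sets up notation and reviews earlier arguments. Section~\ref{sec3} states the general theorem, derives the recursion and proves the exact form. Section~\ref{sec4} proves the rate, and with it the limit. It ends with an application to growing blocks.

\section{Background}\label{sec2}

This section fixes conventions for wreath products (Section~\ref{sec21}) and for the limiting distributions (Section~\ref{sec22}). Section~\ref{sec23} describes the closest earlier work; the proofs do not rely on it.

\subsection{Wreath products}\label{sec21}

Write $[n]=\{1,\dots,n\}$ and take block $i$ to be $[k]\times\{i\}$. The element $\sigma=(\gamma_1,\dots,\gamma_n;h)$ of $G_n$ acts on $[k]\times[n]$ by
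\[
\sigma(u,i)=(\gamma_i(u),h(i)).
\]
It is uniform when $\gamma_1,\dots,\gamma_n\in\Gamma$ and $h\in S_n$ are uniform and independent. The group $G_0$ has one element, which has no cycles. For a partition $\lambda$ of $k$, let $a_j(\lambda)$ be the number of parts equal to $j$, and let $P_\Gamma(\lambda)$ be the proportion of elements of $\Gamma$ with cycle type $\lambda$.

\subsection{Compound Poisson distributions and generating functions}\label{sec22}

For $0<t\le1$, define
\begin{equation}\label{eq:A}
A_i(t)=\sum_{jl=i}\ \sum_{\lambda\vdash k}a_j(\lambda)Z_{l,\lambda},
\qquad Z_{l,\lambda}\sim\poi\Bigl(\frac{t^l}{l}P_\Gamma(\lambda)\Bigr)\text{ independent.}
\end{equation}
Fix $b\ge1$. We use variables $x_1,\dots,x_b$ and \emph{set $x_i=1$ for $i>b$}. Put
\[
f_n=\frac1{|G_n|}\sum_{\sigma\in G_n}\prod_i x_i^{a_i(\sigma)},
\qquad
q_l=\sum_{\lambda\vdash k}P_\Gamma(\lambda)\prod_j x_{jl}^{a_j(\lambda)}.
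\]
Both are probability generating functions. Note that $f_0=1$ and that $q_l=1$ for $l>b$. A $\poi(\theta)$ variable $Z$ has $E(y^Z)=e^{\theta(y-1)}$, so the generating function of $\{A_i(t)\}_{i=1}^b$ is
\begin{equation}\label{eq:g}
g_t=E\prod_{l=1}^b\prod_{\lambda\vdash k}\Bigl(\prod_j x_{jl}^{a_j(\lambda)}\Bigr)^{Z_{l,\lambda}}
=\exp\Bigl\{\sum_{l=1}^b\frac{t^l}{l}(q_l-1)\Bigr\}.
\end{equation}

For a power series $p$ in $x_1,\dots,x_b$, let $\|p\|$ be the sum of the absolute values of its coefficients. Then $\|p\tilde p\|\le\|p\|\,\|\tilde p\|$, and probability generating functions have norm $1$. If the laws $\mu,\nu$ have generating functions $p,\tilde p$, then $\|\mu-\nu\|_{\tv}=\frac12\|p-\tilde p\|$.

\subsection{Cycle indices, couplings and sieves}\label{sec23}

In \cite{dt}, the exact law comes from P\'olya's composition formula for cycle indices \cite{polya} and the cycle index series of the symmetric groups. The rate comes from a second, separate argument. A random element of $G_n$ is built sequentially, its cycles are encoded as marked spacings in a string of Bernoulli trials, and the finite string is compared with an infinite one. This extends the Feller coupling for $S_n$; see \cite{abt}, and \cite{np} for the history, including the work of Ignatov and of Diaconis and Pitman.

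One can also attach independent marks to the cycles of $h$ and transfer a known bound for $S_n$. The work then lies in that bound. A rate of order $b/n$ comes from the Feller coupling or from Stein's method \cite{barbour}. With $v=n/b$, the rate $\exp\{-v\log v+O(v)\}$ is the main theorem of \cite{at}. Ford \cite[Theorem 1.19]{ford} has a shorter sieve proof of a slightly weaker estimate. Sharper results of Manstavi\v{c}ius and Petuchovas use complex analysis; see \cite{pet}.

Several ideas below are borrowed. Multiplying the $\gamma_i$ around a cycle of $h$ is the classical cycle product \cite[Chapter 4]{jk}, also used in \cite{dt}. Proposition~\ref{prop:rec} is the usual recursion for the cycle index of $S_n$ after P\'olya's substitution, and Tung \cite{tung} uses a continuous analogue for long cycles. Geometric randomization goes back to \cite{shepp}, and identifying the limit by letting $t\to1$ follows \cite{dt}. The step that appears to be new, even for $S_n$, is Proposition~\ref{prop:con}. It extracts the rate from the recursion itself, so the second argument is no longer needed.

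\section{A General Theorem}\label{sec3}

This section states the exact and limiting forms of the theorem of Diaconis and Tung. In both, $k\ge1$ and the subgroup $\Gamma\subseteq S_k$ are arbitrary.

\begin{thm}\label{thm:exact}
Let $0<t<1$. Choose $N$ with $P(N=n)=(1-t)t^n$ for $n\ge0$, and then choose $\sigma$ uniformly in $G_N$. The sequences $\{a_i(\sigma)\}_{i\ge1}$ and $\{A_i(t)\}_{i\ge1}$ have the same law.
\end{thm}

\begin{thm}\label{thm:limit}
For $\sigma$ uniform in $G_n$, the sequence $\{a_i(\sigma)\}_{i\ge1}$ converges in distribution to $\{A_i(1)\}_{i\ge1}$ as $n\to\infty$.
\end{thm}

Theorem~\ref{thm:limit} is proved, with a rate, in Section~\ref{sec4}. The group enters the proofs only through the next identity.

\begin{prop}\label{prop:rec}
For $n\ge1$,
\begin{equation}\label{eq:rec}
nf_n=\sum_{l=1}^n q_l\,f_{n-l}.
\end{equation}
\end{prop}

\begin{exam}
Take $\Gamma=S_2$ and $b=4$. Then $f_1=q_1=(x_1^2+x_2)/2$ and $q_2=(x_2^2+x_4)/2$, so
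\[
f_2=\tfrac12(q_1^2+q_2)=\tfrac18\bigl(x_1^4+2x_1^2x_2+3x_2^2+2x_4\bigr).
\]
This lists the cycle types of the eight symmetries of a square, acting on its corners.
\end{exam}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Let $c=(i_1\,\dots\,i_l)$ be the cycle of $h$ through $i_1=1$. There are $(n-1)!/(n-l)!$ such cycles of length $l$, and each occurs in $(n-l)!$ permutations. Hence $l$ is uniform on $[n]$.

Condition on $c$. On the blocks outside $c$, once they are renumbered, $\sigma$ is a uniform element of $G_{n-l}$, independent of $\gamma_{i_1},\dots,\gamma_{i_l}$. These blocks contribute the factor $f_{n-l}$.

On the blocks of $c$, every cycle of $\sigma$ visits block $1$ exactly once in every $l$ steps, and
\[
\sigma^l(u,1)=(\gamma(u),1),\qquad\gamma=\gamma_{i_l}\cdots\gamma_{i_1}.
\]
So these cycles correspond bijectively to the cycles of $\gamma$, with lengths multiplied by $l$. A product of independent uniform elements of $\Gamma$ is uniform, so they contribute the factor $q_l$. Averaging $q_lf_{n-l}$ over $l$ gives \eqref{eq:rec}.
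\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix $x\in[0,1]^b$, so that all $f_n$ and $q_l$ lie in $[0,1]$, and let $F(t)=\sum_{n\ge0}f_nt^n$ for $|t|<1$. Equation \eqref{eq:rec} says that $F'(t)=F(t)\sum_{l\ge1}q_lt^{l-1}$. Since $F(0)=1$, we get $F(t)=\exp\{\sum_{l\ge1}q_lt^l/l\}$. Multiply by $1-t=\exp\{-\sum_{l\ge1}t^l/l\}$ and compare with \eqref{eq:g}:
\begin{equation}\label{eq:mix}
\sum_{n\ge0}(1-t)t^nf_n=g_t.
\end{equation}
Thus $\{a_i(\sigma)\}_{i=1}^b$ and $\{A_i(t)\}_{i=1}^b$ have the same generating function, for every $b$.
\end{proof}

\section{Contraction for Wreath Products}\label{sec4}

\subsection{The rate}\label{sec41}

This section proves the following quantitative form of Theorem~\ref{thm:limit}. It contains the bound $2b/n$ of \cite[Theorem 7]{dt}.

\begin{thm}\label{thm:rate}
Let $b,k,n\ge1$, let $\Gamma$ be a subgroup of $S_k$, and let $\sigma$ be uniform in $G_n$. Write $\mu$ for the law of $\{a_i(\sigma)\}_{i=1}^b$ and $\nu$ for the law of $\{A_i(1)\}_{i=1}^b$. Then, with $r=\lfloor n/b\rfloor$,
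\[
\|\mu-\nu\|_{\tv}\le\frac{2b}{n+1}
\qquad\text{and}\qquad
\|\mu-\nu\|_{\tv}\le\prod_{j=0}^{r-1}\frac{2b}{n+1-jb}\le\frac{2^r}{r!}.
\]
\end{thm}

\subsection{Contracting to the limit}\label{sec42}

Let $D_n=\sup_{m,m'\ge n}\|f_m-f_{m'}\|$. These numbers are nonincreasing and at most $2$.

\begin{prop}\label{prop:con}
For $n\ge b$,
\[
D_n\le\frac{2b}{n+1}\,D_{n-b}.
\]
\end{prop}

\begin{proof}
Since $q_l=1$ for $l>b$, the recursion \eqref{eq:rec} reads, for $m\ge b$,
\[
mf_m=f_0+\dots+f_{m-1}+s_m,\qquad s_m=\sum_{l=1}^b(q_l-1)f_{m-l}.
\]
Subtracting consecutive equations gives $m(f_m-f_{m-1})=s_m-s_{m-1}$ for $m>b$. For $M>n$, summation by parts yields
\[
f_M-f_n=\sum_{m=n+1}^M\frac{s_m-s_{m-1}}{m}
=\frac{s_M-s_n}{M}+\sum_{m=n+1}^{M-1}\Bigl(\frac1m-\frac1{m+1}\Bigr)(s_m-s_n).
\]
The weights on the right are positive and add up to $1/(n+1)$. Also, for $m>n$,
\[
\|s_m-s_n\|\le\sum_{l=1}^b\|q_l-1\|\,\|f_{m-l}-f_{n-l}\|\le2b\,D_{n-b}.
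\]
Therefore $\|f_M-f_n\|\le2bD_{n-b}/(n+1)$ whenever $M>n\ge b$. This bound is nonincreasing in $n$, so it holds for every pair of indices that are at least $n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rate} and~\ref{thm:limit}]
By \eqref{eq:mix}, splitting the sum into $m<n$ and $m\ge n$,
\[
\|f_n-g_t\|\le\sum_{m\ge0}(1-t)t^m\|f_n-f_m\|\le2(1-t^n)+D_n.
\]
By \eqref{eq:g}, each coefficient of $g_t$ is continuous in $t$. Letting $t\to1$, Fatou's lemma gives
\[
\|\mu-\nu\|_{\tv}=\tfrac12\|f_n-g_1\|\le\tfrac12D_n.
\]
If $n<b$, both bounds in Theorem~\ref{thm:rate} are at least $1$. Otherwise, one use of Proposition~\ref{prop:con} and $D_{n-b}\le2$ give the first bound. Using it at $n,n-b,\dots,n-(r-1)b$ gives the product, whose $j$th factor is less than $2/(r-j)$. This proves Theorem~\ref{thm:rate}. Letting $n\to\infty$ for each fixed $b$ proves Theorem~\ref{thm:limit}.
\end{proof}

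\begin{note}
The product bound is asymptotically attained when $k=b=1$. There $g_t=e^{t(x_1-1)}$, so \eqref{eq:mix} gives $g_1-f_n=\sum_{m>n}(x_1-1)^m/m!$. Since $\|(x_1-1)^m\|=2^m$, the first term dominates and the distance is $(1+O(1/n))\,2^n/(n+1)!$. The product equals $2^n/(n+1)!$.
\end{note}

\subsection{Growing blocks}\label{sec43}

The main theorem is now proved. For $\Gamma=S_k$, Diaconis and Tung also let $k$ grow, with an error term $5b\log b\log k/k$ \cite[Theorem 9 and Corollary 2]{dt}. The recursion covers this variation too, and removes the logarithms.

The approximating model is as follows. Choose $h$ uniformly in $S_n$. For each $j\ge1$, let each $l$-cycle of $h$ produce a $\poi(1/j)$ number of cycles of length $jl$, all independently. Let $\nu_n^*$ be the law of the first $b$ cycle counts, and let $f_n^*$ be its generating function. Put
\[
q_l^*=\exp\Bigl\{\sum_{j\le b/l}\frac{x_{jl}-1}{j}\Bigr\},
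\]
and let $\nu^*$ be the compound Poisson law with generating function $\exp\{\sum_{l\le b}(q_l^*-1)/l\}$.

\begin{cor}
For $\Gamma=S_k$ and $\mu$ as in Theorem~\ref{thm:rate},
\[
\|\mu-\nu_n^*\|_{\tv}\le\frac{\pi^2b}{3(k+1)},
\qquad
\|\mu-\nu^*\|_{\tv}\le\frac{\pi^2b}{3(k+1)}+\frac{2b}{n+1}.
\]
\end{cor}

\begin{proof}
Conditioning on the cycle of $h$ through $1$ shows that $f_n^*$ and $q_l^*$ satisfy \eqref{eq:rec}. Let $\epsilon_l=\|q_l-q_l^*\|$, which is zero for $l>b$. For $l\le b$, Theorem~\ref{thm:rate} applied to the first $\lfloor b/l\rfloor$ cycle counts in $S_k$ gives $\epsilon_l\le4b/(l(k+1))$.

We claim that $\|f_n-f_n^*\|\le\sum_{l\le n}\epsilon_l/l$. This holds for $n=0$, and by \eqref{eq:rec} and induction,
\[
n\|f_n-f_n^*\|\le\sum_{l\le n}\epsilon_l+\sum_{m<n}\|f_m-f_m^*\|
\le\sum_{l\le n}\epsilon_l\Bigl(1+\frac{n-l}{l}\Bigr)=n\sum_{l\le n}\frac{\epsilon_l}{l}.
\]
The first bound follows from $\sum l^{-2}=\pi^2/6$. The proofs of \eqref{eq:mix} and Theorem~\ref{thm:rate} apply unchanged to $f_n^*$ and $q_l^*$. They give $\|\nu_n^*-\nu^*\|_{\tv}\le2b/(n+1)$, and the second bound follows.
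\end{proof}

\end{document}
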